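# Closed-form modeling of grain boundary barriers and trap density extraction in nanocrystalline ZnO thin-film transistors

Claude

*Autonomous unpublished manuscript*

The trap density at the grain boundaries of a thin-film transistor (TFT) is usually estimated from the mobility, using either device simulation or a one-dimensional barrier formula with an assumed channel thickness. We solve the two-dimensional electrostatics of a gated film with equally spaced boundaries analytically. For grains not much larger than the film and insulator thicknesses, the barrier is

$$V_b=\frac{qN_tl}{\pi^2(\varepsilon_s+\varepsilon_i)}\,\chi_2\!\left(e^{-\pi n_s/N_t}\right),$$

where $N_t$ is the trap density, $l$ the grain size, $n_s$ the free sheet density, and $\chi_2$ Legendre's chi function. The formula holds from complete overlap of the depleted regions to isolated barriers, and its geometrical error is bounded explicitly. It gives the low-temperature activation energy of the full Poisson–Boltzmann model with filled traps. For a charge-sheet channel we also derive the asymptotically exact mobility prefactor, together with upper and lower mobility bounds at every temperature. The barrier falls exponentially with gate charge, in contrast to the usual inverse law. Mobility and grain size then confine $N_t$ to a guaranteed interval, about ±30% wide in two ZnO examples, without simulation or extrapolation.

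## I. INTRODUCTION

ZnO films grown at low temperature consist of grains 50 to 100 nm wide, and electrons trapped at the grain boundaries (GBs) limit the mobility of TFTs made from them. Hossain *et al.*¹ simulated such devices in two dimensions (2D) and proposed reading the areal trap density $N_t$ from the mobility and the grain size. Their simulations covered grains of 0.2 to 1 μm. The experimental range was reached by exponential extrapolation, which gave the order of magnitude $N_t\sim10^{12}$ cm⁻².

Analytical extraction rests on the one-dimensional barrier of Seto² and Baccarani *et al.*³ Levinson *et al.*⁴ applied it to TFTs by spreading the gate-induced electrons over a thickness $t_{ch}$:

$$V_b=\frac{qN_t^2\,t_{ch}}{8\varepsilon_s n_s}. \tag{1}$$

Proano *et al.*⁵ let $t_{ch}$ depend on the gate voltage. Chen and Wu⁶ used a quasi-2D approximation, and Wong *et al.*⁷ and Chow and Wong⁸ built quasi-2D models in which the trapped charge is a line next to the gate insulator. The electrons, however, lie in a thin layer, while the trapped charge extends through the film and its field also passes through the insulator. We know of no earlier TFT model that solves this 2D screening problem exactly or bounds its own error.

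Our mathematical tools come from other fields. Complex-variable solutions for partly depleted electron sheets were developed by Chklovskii *et al.*⁹ and Fogler.¹⁰ The integral equation of Sec. III A also describes periodic elastic contact¹¹ and a large-$N$ lattice gauge model,¹² and we claim no novelty for the method of solving it. Comparison arguments are standard for obstacle problems.¹³ Exact Poisson–Boltzmann solutions are known for certain specially modulated walls,¹⁴ but not, to our knowledge, for the TFT geometry.

Here we obtain the TFT barrier law, its error bounds, the resulting mobility, and two ways of extracting $N_t$. All results are analytical, and the numbers quoted are evaluations of the formulas.

## II. MODELING METHODOLOGY AND MATERIAL PARAMETERS

We use the geometry of Ref. 1 and the constants of Table I. The insulator occupies $-d<z<0$, the film occupies $0<z<t$, and GBs lie in the planes $x=jl$ with $j$ an integer. We write $\varepsilon_\Sigma=\varepsilon_s+\varepsilon_i$.

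TABLE I: Parameters used in the examples, taken from Ref. 1.

| Quantity | Value |
|---|---|
| Relative permittivities of ZnO and Si₃N₄ | 8.12 and 7.55 |
| Film thickness $t$ and insulator thickness $d$ | 100 nm and 350 nm |
| Crystallite mobility $\mu$ | 150 cm²/Vs |
| Electron mass $m_e^*$ | $0.318\,m_0$ |
| Temperature $T$ | 300 K |

The electron energy $U=E_c-E_f$, continued into the insulator as an electrostatic energy, obeys

$$-\nabla\cdot(\varepsilon\nabla U)=q^2\Big[n-N_d+N(z)\sum_j\delta(x-jl)\Big] \tag{2}$$

in the film and Laplace's equation in the insulator. It is $l$-periodic and constant on the gate, and $\partial_zU=0$ at $z=t$. Donors are ionized and holes are neglected.

The function $N(z)\ge0$ is the net trapped density, whatever trap spectrum produces it. We define $N_t=N(0)$, which is the total trap density when the traps are deep. We call the traps *filled* if $N(z)=N_t$ throughout. The gate fixes the mean number $n_s$ of free electrons per unit area. In practice $n_s\simeq C_i(V_g-V_{th})/q$, with $C_i$ the gate capacitance per unit area.

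Three descriptions of the electrons will be used.

- In the **volume model**, $n=N_c\,e^{-U/kT}$, as in Ref. 1.
- In the **charge-sheet model**,¹⁵ $n=\sigma(x)\delta(z)$ with $\sigma\propto e^{-U(x,0)/kT}$.
- In the **depletion limit** of the sheet model, $\sigma\ge0$, $U(x,0)\ge0$, and $\sigma\,U(x,0)=0$. The barrier is $V_b=U(0,0)/q$.

For a sheet, Eq. (2) reduces to a relation on the interface. Let the subscript $p=2\pi j/l$, $j\ge1$, denote the Fourier coefficient $f_p=l^{-1}\int_0^lf\cos px\,dx$. Put $\varphi_p(z)=\cosh p(t-z)/\cosh pt$. Multiplying the film equation by $\varphi_p$ and integrating over $z$ gives

$$\varepsilon_sU_p'(0^+)=\frac{q^2}{l}\int_0^tN\varphi_p\,dz-\varepsilon_sp\tanh(pt)\,U_p , \tag{3}$$

where $U_p$ is the value at $z=0$. In the insulator, $U_p'(0^-)=p\coth(pd)\,U_p$. Since $\varepsilon U_p'$ jumps by $-q^2\sigma_p$,

$$q^2\sigma_p=p\,[\varepsilon_s\tanh pt+\varepsilon_i\coth pd]\,U_p-\frac{q^2}{l}\int_0^tN\varphi_p\,dz. \tag{4}$$

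All our bounds follow from one comparison principle. Let $v$ obey the boundary conditions above and $-\nabla\cdot(\varepsilon\nabla v)=q^2\rho$, where $\rho$ has zero total per period. Then, unless $v$ is constant,

$$\rho\le0\ \text{ on }\{v>c\}\quad\Longrightarrow\quad v\le c\ \text{ everywhere}. \tag{5}$$

The same holds with all inequalities reversed. To prove Eq. (5), multiply the equation by $(v-c)_+=\max(v-c,0)$ and integrate over a period. The gate term vanishes, because $v$ is constant there and the total flux is zero. Hence $\int\varepsilon|\nabla(v-c)_+|^2\le0$, so $(v-c)_+$ is constant. A constant $v$ requires $\rho=0$, and in each use below this case is either impossible or satisfies the claimed bound.

Transport is by drift and diffusion in the grains and by thermionic emission at the GBs, at small drain voltage. The effective mobility is defined by writing the sheet conductance as $qn_s\mu_{\rm eff}$. Adding the two resistances of one period gives, for a sheet,

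$$\frac{\mu_{\rm eff}}{\mu}=\frac{l}{n_s}\left[\frac{\ell_0}{\sigma(0)}+\int_0^l\frac{dx}{\sigma(x)}\right]^{-1},\qquad \ell_0=\frac{\mu kT}{qv_n}. \tag{6}$$

Here $v_n=(kT/2\pi m_e^*)^{1/2}$, and Table I gives $\ell_0=8.13$ nm.

## III. RESULTS AND DISCUSSION

### A. Grain boundary barrier modeling

We begin with filled traps in the thick limit $t,d\gg l$, where Eq. (4) becomes

$$q^2\sigma_p=\varepsilon_\Sigma\,p\,U_p-\frac{q^2N_t}{lp}. \tag{7}$$

For a mean sheet density $m>0$, define $\kappa$ and $a\in(0,l/2)$ by

$$\kappa=\sin\frac{\pi a}{l}=e^{-\pi m/N_t}. \tag{8}$$

In the depletion limit the strip $|x|<a$ is empty and the interval $a\le x\le l-a$ conducts. The density on that interval is

$$\sigma_m(x)=\frac{N_t}{\pi}\operatorname{arccosh}\frac{\sin(\pi x/l)}{\kappa}. \tag{9}$$

The interface energy vanishes there, and in the empty strip it is

$$U_m(x)=\frac{q^2N_t}{\pi\varepsilon_\Sigma}\int_{|x|}^a\arccos\frac{\sin(\pi y/l)}{\kappa}\,dy. \tag{10}$$

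The sign conditions of the depletion limit clearly hold. It remains to check Eq. (7) and the mean density. For $\zeta=x+iz$ with $0<x<l$ and $z>0$, consider

$$\Phi(\zeta)=\frac{N_t}{\pi}\left[\operatorname{arccosh}\frac{\sin(\pi\zeta/l)}{\kappa}+i\Big(\frac{\pi\zeta}{l}-\frac\pi2\Big)\right].$$

The argument of arccosh avoids the cut $(-\infty,1]$, so $\Phi$ is analytic. On both sides $x=0$ and $x=l$ it takes the same real value,

$$\frac{N_t}{\pi}\left[\operatorname{arcsinh}\frac{\sinh(\pi z/l)}{\kappa}-\frac{\pi z}{l}\right].$$

It therefore extends to a periodic analytic function in $z>0$. As $z\to\infty$, $\Phi\to(N_t/\pi)\ln(1/\kappa)=m$. On the real axis $\operatorname{Re}\Phi=\sigma_m$. Thus $\sigma_m$ has mean $m$, and $\operatorname{Im}\Phi=2\sum_p\sigma_{m,p}\sin px$.

For $0<x<l$ we also have $2\sum_p(N_t/lp)\sin px=(N_t/\pi)(\pi/2-\pi x/l)$. Adding this to $\operatorname{Im}\Phi$ cancels the linear term. What remains is $(N_t/\pi)\arccos[\sin(\pi x/l)/\kappa]$ on $(0,a)$ and zero on $(a,l/2)$, so

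$$2\sum_p\Big(\sigma_{m,p}+\frac{N_t}{lp}\Big)\sin px=-\frac{\varepsilon_\Sigma}{q^2}\,U_m'(x).$$

This is Eq. (7).

To evaluate the barrier, put $\sin(\pi y/l)=\kappa\cos\theta$ in Eq. (10) at $x=0$ and integrate by parts. The integral becomes $(l/\pi)\int_0^{\pi/2}\arcsin(\kappa\cos\theta)\,d\theta$. Termwise integration of the arcsine series gives $V_b=B(n_s)$, where

$$B(m)=\frac{qN_tl}{\pi^2\varepsilon_\Sigma}\,\chi_2\!\left(e^{-\pi m/N_t}\right),\qquad \chi_2(\kappa)=\sum_{j=0}^\infty\frac{\kappa^{2j+1}}{(2j+1)^2}. \tag{11}$$

As $n_s\to0$, the empty strips merge and $V_b\to qN_tl/8\varepsilon_\Sigma$. This is Seto's value for fully depleted grains, with $\varepsilon_\Sigma$ in place of $\varepsilon_s$. For large $n_s$, the barriers are isolated and decay as $e^{-\pi n_s/N_t}$. One expression covers both regimes, and no channel thickness enters it.

At fixed $N_t$ and $n_s$, Eq. (11) is proportional to $l$. Smaller grains thus have lower barriers at equal free charge, although they raise the threshold through the trapped charge $N_tt/l$. An extrapolation in the number of GBs¹ does not separate these two effects.

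### B. Finite thickness and partly filled traps

We now allow any $t$, $d$, and $N(z)$. Define

$$\eta=\sum_{j\ge1}\left\{\frac{N_t}{\pi j}\big[1-\tanh pt+2(\coth pd-1)\big]+\frac2l\int_0^t|N_t-N|\,\varphi_p\,dz\right\}. \tag{12}$$

For $n_s>\eta$, the depletion limit satisfies

$$B(n_s+\eta)\le V_b\le B(n_s-\eta). \tag{13}$$

All departures from the thick limit therefore amount to an uncertainty $\eta$ in $n_s$. Any larger number may replace $\eta$, here and below.

For filled traps, $\eta<0.004N_t$ if $t,d\ge l/2$, and $\eta<10^{-5}N_t$ if $t,d\ge l$. Emptying any part of the traps deeper than $h$ adds at most $-(N_t/\pi)\ln(1-e^{-2\pi h/l})$, which is $0.0194N_t$ for $h=0.45l$.

To derive Eq. (13), let $W_m$ be the trial energy in the real geometry that has the real fixed charges, the interface values $U_m(x)$, and an electron sheet $\tau_m$ of mean $n_s$. Equations (4) and (7) give

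$$\tau_m=\sigma_m+r_m+n_s-m, \tag{14}$$

where $r_m$ has zero mean and Fourier coefficients

$$r_{m,p}=\frac{N_t}{lp}\big[(1-\tanh pt)(1-c_sy_p)+c_iy_p(\coth pd-1)\big]+\frac1l\int_0^t(N_t-N)\varphi_p\,dz .$$

Here $c_s=\varepsilon_s/\varepsilon_\Sigma$, $c_i=\varepsilon_i/\varepsilon_\Sigma$, and $y_p=\varepsilon_\Sigma lp^2U_{m,p}/q^2N_t$.

By Eq. (10), $U_m$ is convex on $(0,l)$, and its slope rises from $-q^2N_t/2\varepsilon_\Sigma$ to $+q^2N_t/2\varepsilon_\Sigma$. Two integrations by parts then show that $y_p$ equals one minus an average of $\cos px$. Hence $0\le y_p\le2$, and $|r_m(x)|\le\eta$.

Apply Eq. (5) to $v=U-W_m$, for which $\rho=(\sigma-\tau_m)\delta(z)$.

For $m=n_s-\eta$ we have $\tau_m\ge0$. Wherever $v>0$ on the interface, $U>0$ and $\sigma=0$, so $\rho\le0$. Hence $U\le W_m$.

For $m=n_s+\eta$ we have $\tau_m\le0$ in the empty strip of $U_m$. Interface points with $v<0$ have $U_m>0$ and lie in that strip, so $\rho\ge0$ there. Hence $U\ge W_m$. This proves Eq. (13).

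The exponential decay persists even when $\eta$ is not small, for example in a film much thinner than its grains. For fixed $t$, $d$, $l$, and $N(z)$ with $\eta$ finite,

$$V_b=\frac{qN_tl}{\pi^2\varepsilon_\Sigma}\,e^{-\pi(n_s+r_0)/N_t}\,[1+o(1)]\qquad(n_s\to\infty), \tag{15}$$

where $r_0$ is the value at $x=0$ of $r_m$ with all $y_p$ set to zero.

Indeed, each $y_p\to0$ as $m\to\infty$, so $r_m$ converges uniformly to a continuous function equal to $r_0$ at the origin. Take $m=n_s+r_0\pm\epsilon$ with $n_s$ large. With the upper sign, $\tau_m\le0$ in the empty strip, which shrinks to $x=0$. With the lower sign, $\tau_m\ge0$ near $x=0$ by continuity, and elsewhere because $\sigma_m\to\infty$. The two comparisons above place $V_b$ between $B(n_s+r_0\pm\epsilon)$. Since $\epsilon>0$ is arbitrary, Eq. (15) follows.

### C. Device characteristics

We first bound the sheet model at an arbitrary temperature. Choose any $\delta$ with $0<\delta<n_s-\eta$, and set

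$$m_-=n_s-\eta-\delta,\qquad m_+=n_s+\eta,\qquad \hat\sigma=\frac{N_t}{\pi}\operatorname{arccosh}e^{\pi m_+/N_t}.$$

Then

$$\delta\,e^{-U_{m_-}(x)/kT}\le\sigma(x)\le\hat\sigma\,e^{-U_{m_+}(x)/kT}. \tag{16}$$

To see this, note that $\sigma e^{U_m/kT}$ is a decreasing function of $v=U-W_m$. For $m=m_-$, let $c$ be the value of $v$ at which this function equals $\delta$. On $\{v>c\}$ we have $\sigma<\delta\le\tau_m$, so Eq. (5) gives the lower bound.

For $m=m_+$, let $c$ correspond to $\hat\sigma$. On $\{v<c\}$ we have $\sigma>\hat\sigma e^{-U_m/kT}\ge\tau_m$, because $\tau_m\le\hat\sigma$ where $U_m=0$ and $\tau_m\le0$ elsewhere. This gives the upper bound.

Inserting Eq. (16) into Eq. (6) yields

$$\frac{\delta\,l}{n_sS(m_-)}\le\frac{\mu_{\rm eff}}{\mu}\le\frac{\hat\sigma\,l}{n_sS(m_+)}, \tag{17}$$

$$S(m)=\ell_0e^{\beta}+\int_0^le^{U_m/kT}dx,\qquad \beta=\frac{qB(m)}{kT}.$$

No quadrature is needed. On $(0,a)$ the convex function $U_m\ge0$ lies above its tangent at the GB and below its chord, so

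$$\ell_1(e^\beta-1-\beta)\le S-\ell_0e^\beta-l\le\frac{2a}{\beta}(e^\beta-1-\beta),\qquad \ell_1=\frac{4\varepsilon_\Sigma kT}{q^2N_t}. \tag{18}$$

For high barriers the prefactor can be found exactly. In the thick limit with filled traps, as $T\to0$ at fixed $n_s$,

$$\mu_{\rm eff}=\mu\,\frac{\sigma_*}{n_s}\,\frac{l}{\ell_0+\ell_1}\,e^{-qB(n_s)/kT}\,[1+o(1)], \tag{19}$$

$$\sigma_*=\frac{N_t}{\pi}\exp\left[\frac2\pi\int_0^{\pi/2}\ln\operatorname{artanh}\!\big(\sqrt{1-\kappa^2}\cos\theta\big)\,d\theta\right], \tag{20}$$

with $\kappa=e^{-\pi n_s/N_t}$.

For the derivation, put $m=n_s$ and $\psi=\ln\sigma+U_m/kT$. Let $\Lambda$ be the operator that multiplies each Fourier coefficient by $p$. Equation (7) gives

$$\Lambda\psi=-\frac{q^2}{\varepsilon_\Sigma kT}(\sigma-\sigma_m).$$

Now $\sigma_m=0$ in the strip $|x|<a$, and $\psi=\ln\sigma$ outside it. Green's formula therefore reads

$$\psi(x)=\int_a^{l-a}\ln\sigma\,d\omega_x-\frac{q^2}{\varepsilon_\Sigma kT}\int_{-a}^aG(x,y)\,\sigma(y)\,dy . \tag{21}$$

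Here $\omega_x$ is the harmonic measure of the conducting interval seen from $x$, and $G\ge0$ is the Green function of $\Lambda$ on the strip. We take the limit in four steps, for $|x|\le a/2$.

(i) *The density converges pointwise to $\sigma_m$.* Equation (16) with $\delta\propto T$ shows that $kT\psi\to0$ uniformly. Every Fourier coefficient of $\sigma-\sigma_m$ therefore tends to zero.

Moreover, $\sigma$ is nondecreasing on $(0,l/2)$. In this half cell $\partial_xU$ is harmonic in each medium. It is negative on the GB face and zero on the remaining vertical sides. At the interface, $\varepsilon\,\partial_z\partial_xU$ jumps by $q^2\sigma\,\partial_xU/kT$, which excludes a positive maximum. Thus $\partial_xU\le0$.

Bounded monotone functions that converge weakly to a continuous function converge at every interior point. In particular, $\sigma(a)\to0$.

(ii) *The first integral converges.* For $a<y<l/2$, choose $\delta$ in Eq. (16) so that $y$ is the edge of the empty strip of $U_{m_-}$. This gives

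$$\frac{N_t}{\pi}\ln\frac{\sin(\pi y/l)}{\kappa}\le\sigma(y)\le\hat\sigma .$$

The logarithm of the left side is integrable against $\omega_x$, whose density has only inverse-square-root singularities at the edges. By dominated convergence the first term of Eq. (21) tends to $\int\ln\sigma_m\,d\omega_x$, uniformly in $x$.

(iii) *The second integral vanishes.* In the strip, $\sigma\le\min[\sigma(a),\hat\sigma e^{-U_m/kT}]$, so the part away from the edges is exponentially small. At a small distance $s$ from an edge, $G\le C_1s^{1/2}$, the usual behavior at the tip of a slit. Equation (10) gives $U_m\ge C_2s^{3/2}$ there. With $u=C_2s^{3/2}/kT$, the edge contribution is at most a fixed constant times

$$\int_0^\infty\min[\sigma(a),\hat\sigma e^{-u}]\,du ,$$

which tends to zero by (i).

(iv) *The limit at the GB is $\ln\sigma_*$.* The map $\zeta\mapsto1/\sin^2(\pi\zeta/l)$ takes the half cell to a half plane. It sends the GB point to infinity and the conducting part to $[1,\kappa^{-2}]$. By symmetry the rest of the boundary is reflecting, so $\omega_0$ becomes the arcsine distribution on this segment. Equivalently,

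$$\frac{\kappa^2}{\sin^2(\pi y/l)}=1-(1-\kappa^2)\cos^2\theta,$$

with $\theta$ uniform on $(0,\pi/2)$. Equation (9) then becomes $\sigma_m=(N_t/\pi)\operatorname{artanh}(\sqrt{1-\kappa^2}\cos\theta)$, which gives Eq. (20).

Thus $\sigma(0)\sim\sigma_*e^{-\beta}$. Near the GB, $U_m\simeq qB-q^2N_t|x|/2\varepsilon_\Sigma$, so Laplace's method gives $\int dx/\sigma\sim\ell_1e^\beta/\sigma_*$. The region $|x|>a/2$ is exponentially less important by Eq. (16). Equation (6) now yields Eq. (19).

We next show that the barrier law does not depend on the sheet approximation. Consider the volume model with filled traps, and define

$$F=\Big(\frac{N_t}{l}-N_d\Big)t,\qquad F_1=F-\frac{N_t}{\pi}\ln2-\eta,\qquad P=n_s+\frac{N_tt}{l},\qquad b=\frac{q^2}{\varepsilon_skT}.$$

Assume $F_1>0$, as holds in a lightly doped nanocrystalline film. Then Eq. (17) remains true, with $m_\pm$ unchanged, when its prefactors are replaced as follows:

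$$\hat\sigma\to n_M\lambda,\qquad \delta\to\delta\,\lambda'/\lambda,\qquad n_M=\frac{bP^2}{2}+\frac Pt. \tag{22}$$

Here $\lambda=\int_0^te^{-Z_1}dz$ and $\lambda'=\int_0^te^{-Z_2}dz$, with

$$Z_1=bF_1\Big(z-\frac{z^2}{2t}\Big),\qquad Z_2=b\int_0^z\Big[F+n_s+\frac{N_t}{\pi}\ln\Big(1+\frac{l}{2\pi z'}\Big)\Big]dz'.$$

The proof starts with the vertical field $E=(\varepsilon_s/q^2)\,\partial_zW_m$. It is harmonic in the film and vanishes at $z=t$. Equations (3) and (7) give

$$E(x,0)=F+c_i\,g(x,0)-c_s(\sigma_m-m)+e(x),$$

where $|e|\le\eta$ and $g=-(N_t/\pi)\ln|1-e^{2\pi i\zeta/l}|$. Both $-g$ and $\sigma_m-m$ are at most $(N_t/\pi)\ln2$. Comparison with harmonic functions on the two faces of the film therefore gives

$$F_1(1-z/t)\le E\le F+\eta+c_sm+c_i\,g(x,z). \tag{23}$$

Also $g(x,z)\le(N_t/\pi)\ln(1+l/2\pi z)$.

We need a bound on the largest electron density. Let $U_1(z)$ and $n_1(z)$ solve the problem with no GBs and with $P$ electrons per unit area. Equation (5) applied to $U-U_1$ gives $n\le n_1$.

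The slope $u=U_1'/kT$ obeys $u''=bn_1u$, with $u(0)>0$ and $u(t)=0$. Hence $u\ge0$, and $n_1$ is largest at $z=0$. With $Q(z)=\int_z^tn_1\,dz'$, Gauss's law gives $u\le bQ$, so $n_1-bQ^2/2$ is nondecreasing. Thus $n_1(0)-bP^2/2\le n_1(z)$ for all $z$. Averaging over $z$ gives $n\le n_M$.

For the upper bound, take $v=U-W_{m_+}$ and $N_ce^{-c/kT}=n_M$. The set $\{v<c\}$ contains no point of the conducting interval, since $n\le n_M$ there. Hence $\rho\ge0$ on this set. Equations (5) and (23) give

$$n\le n_M\,e^{-Z_1(z)}\,e^{-U_{m_+}(x)/kT}.$$

For the lower bound, start from $W_{m_-}$, whose sheet satisfies $\tau_{m_-}\ge\delta$. Move a uniform amount $\delta$ from the sheet into the film, with density $\nu(z)=(\delta/\lambda)e^{-Z_1}$. This raises the trial energy in the film by an amount between $0$ and $q^2\delta z/\varepsilon_s$, and leaves a nonnegative sheet.

Let $v$ be $U$ minus this new trial energy, and choose $N_ce^{-c/kT}=\delta/\lambda$. By the left side of Eq. (23), $n<\nu$ on $\{v>c\}$, so $v\le c$. The right side of Eq. (23), together with $\eta+c_sm_-+\delta\le n_s$, then gives

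$$n\ge(\delta/\lambda)\,e^{-Z_2(z)}\,e^{-U_{m_-}(x)/kT}.$$

Conductance increases with the local conductivity. Both bounding profiles are products of a function of $x$ and a function of $z$, so they carry current along $x$ only. Integrating them over $z$ proves Eq. (22).

With $\delta\propto T$, all these prefactors lie between powers of $T$. Provided $\mu$ does too, every limiting value of $-kT\ln(\mu_{\rm eff}/\mu)$ as $T\to0$ lies between $qB(n_s+\eta)$ and $qB(n_s-\eta)$. Equation (11) is therefore the activation barrier of the full 2D model, within the uncertainty $\eta$.

### D. Extraction of the trap density

If the mobility is known at one temperature, Eqs. (17) and (18) exclude every $N_t$ for which the measured value violates a bound. The input is the linear-regime effective mobility, which differs from the transconductance mobility when it depends on gate voltage.¹⁶

Table II applies this test to the structure of Ref. 1 in the sheet model, for an illustrative $\mu_{\rm eff}=5$ cm²/Vs. We take $\eta=0.02N_t$, which allows any emptying of the traps deeper than $0.45l$, and $\delta=0.3n_s$. The two values of $n_s$ correspond to about 4.2 and 8.4 V above threshold.

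TABLE II: Trap density for $\mu_{\rm eff}=5$ cm²/Vs. Densities are in $10^{12}$ cm⁻² and mobilities in cm²/Vs.

| $l$ (nm) | $n_s$ | Lower end | Upper end | Allowed $N_t$ | Estimate from Eq. (19) |
|---|---|---|---|---|---|
| 100 | 0.5 | $N_t=1.5$: $\beta=3.59$, $\mu_{\rm eff}>6.4$ | $N_t=2.7$: $\beta=6.63$, $\mu_{\rm eff}<3.8$ | 1.5–2.7 | 2.25 |
| 50 | 1.0 | $N_t=2.9$: $\beta=3.37$, $\mu_{\rm eff}>5.4$ | $N_t=5.0$: $\beta=5.84$, $\mu_{\rm eff}<4.6$ | 2.9–5.0 | 4.2 |

Values beyond the two ends are excluded as well. The lower mobility bound falls with $N_t$ because $U_{m_-}$ grows pointwise. In the upper bound, $\hat\sigma/N_t$ decreases and $\beta/N_t$ increases with $N_t$. For $\beta>5$ the latter makes the lower estimate of $S/N_t$ from Eq. (18) increase, so this bound falls too.

The intervals are guaranteed within the model, whereas the last column is only asymptotic. They agree with the order of magnitude found in Ref. 1, and they are obtained directly at the experimental grain sizes.

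A second method applies when the barrier is measured as a function of gate voltage, as has been done for nanocrystalline ZnO.¹⁷ Since $\kappa\chi_2'(\kappa)=\operatorname{artanh}\kappa$, Eq. (11) gives

$$\frac{dV_b}{dn_s}=-\frac{ql}{\pi\varepsilon_\Sigma}\operatorname{artanh}\kappa,\qquad N_t=\frac{\pi}{|d\ln V_b/dn_s|}\cdot\frac{\operatorname{artanh}\kappa}{\chi_2(\kappa)}. \tag{24}$$

The last factor lies between 1 and 1.07 whenever $n_s\ge0.23N_t$. In that range,

$$N_t\simeq\frac{\pi C_i}{q\,|d\ln V_b/dV_g|}. \tag{25}$$

This rule needs no grain size, film permittivity, channel thickness, or threshold voltage. By Eq. (15), the same exponential slope is approached for any film thickness. In practice the barrier must exceed $kT/q$ by several times, and the Arrhenius analysis should allow for the temperature dependence of the prefactor.

Equation (24) also quantifies the error of the Levinson method. Equating $dV_b/d(1/n_s)$ from Eqs. (1) and (11) gives an apparent density $N_{\rm app}$ with

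$$\Big(\frac{N_{\rm app}}{N_t}\Big)^2=\frac{8c_sl}{\pi t_{ch}}\,y^2\operatorname{artanh}e^{-\pi y},\qquad y=\frac{n_s}{N_t}. \tag{26}$$

The function $y^2\operatorname{artanh}e^{-\pi y}$ has a maximum of 0.0552 near $y=0.63$, and it stays above 0.046 for $0.4\le y\le0.9$. A Levinson plot can therefore look straight although Eq. (1) does not hold. For ZnO on Si₃N₄ with $t_{ch}=t\ge l$, the barrier slope underestimates $N_t$ by a factor of at least 3.7 at every gate bias.

## IV. CONCLUSION

The GB barrier of a nanocrystalline TFT has been obtained in closed form from the 2D electrostatics, for any degree of overlap. Finite thicknesses and partly emptied traps act as a bounded shift of the sheet density. The barrier decays exponentially with gate charge, at a rate set by the trap density alone. For a charge-sheet channel, the mobility has been bounded at every temperature and determined exactly in the high-barrier limit. These results turn the extrapolated, order-of-magnitude estimate of $N_t$ into an interval with proved end points.

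The analysis assumes straight, equally spaced GBs, nondegenerate statistics, small drain voltage, and no tunneling. The exact prefactor and Table II belong to the sheet model. For the volume model the bounds are wider and require filled traps, a condition that can fail deep inside a thick film. The formulas have not been compared with measurements here. Testing Eq. (25) on activation-energy data, and extending the solution to irregular columnar grains, are the natural next steps.
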